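\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}

\title{How far can multistationary reaction networks be classified?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mass-action networks with one species, with two reactions, or of rank one have been classified according to whether they admit multiple positive steady states. Each classification is a finite list of polynomial inequalities in the stoichiometric coefficients. We determine exactly when such a list exists: for networks with $s$ species, $r$ reactions and rank $d$, it exists if and only if $d\le 2$ or $r\le d+2$. In these cases we give explicit criteria, which cover all networks with at most two species or at most five reactions. In rank two, the criterion asks for one of three patterns in a sweep of the reaction diagram. For every other size, there is no finite criterion for multistationarity, for nondegenerate multistationarity, or for multistability. Nevertheless, nondegenerate multistationarity always has a small cause. In rank $d$, it is inherited from an embedded network with fewer than $8d$ species and at most $3d$ reactions, and the bound $3d$ is sharp.
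\end{abstract}

\section{Introduction}

A reaction network can act as a switch only if it has more than one steady state. Joshi and Shiu~\cite{JS17} determined which mass-action networks with one species, or with two (possibly reversible) reactions, are multistationary. Their criteria can be read from the reaction diagram, and they hold however large the stoichiometric coefficients are. Those authors expected that no finite criterion exists in general~\cite[\S6]{JS17}, which leads to the following question.

\begin{question}\label{q:main}
For which sizes of network is there a finite criterion for multistationarity?
\end{question}

Here the \emph{size} of a network is the triple $(s,r,d)$ formed by the number of species, the number of reactions, and the \emph{rank}, that is, the dimension of the stoichiometric subspace. A \emph{finite criterion} is a Boolean combination of finitely many polynomial inequalities in the $2sr$ stoichiometric coefficients that decides the property for all networks of that size (Definition~\ref{def:finite}). We answer Question~\ref{q:main} completely.

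\begin{theorem}\label{thm:main}
Let $1\le d\le\min\{s,r\}$. Multistationarity has a finite criterion in size $(s,r,d)$ if and only if
\[
d\le 2\qquad\text{or}\qquad r\le d+2 .
\]
\end{theorem}

Informally, our results say the following.
{\em
\begin{enumerate}
\item A network of rank at most two is multistationary if and only if, when its reactants are ordered along a suitable direction, the reaction vectors contain a ``wide fan'' or a ``bow tie'', or are covered by ``flat patterns''. These patterns have at most five reactions.
\item A network with $r\le d+2$ is classified by the signs of one determinant.
\item With three species and six reactions, the threshold for multistationarity can be exponential in a stoichiometric coefficient.
\item In every rank $d$, a network is nondegenerately multistationary if and only if the same is true of some embedded network of rank $d$ with at most $3d$ reactions and fewer than $8d$ species.
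\end{enumerate}
}
\noindent
The precise statements are Theorems~\ref{thm:rank2}, \ref{thm:corank2}, \ref{thm:none} and~\ref{thm:small}. The last one bears on the catalogue of minimal multistationary networks proposed in~\cite{JS13,JS17}: it bounds the size of every entry linearly in terms of the rank. It also gives a polynomial-time test in each fixed rank.

The closest earlier work treats rank one. After the advances of Shiu and de Wolff~\cite{SW} and of Lin, Tang and Zhang~\cite{LTZ}, Pantea and Voitiuk~\cite{PV} classified all networks of that rank. Certain networks of higher rank with bounded coefficients have been classified, partly by computer (e.g.,~\cite{JTZ}). To our knowledge, no classification was available for all networks of rank two, or even for all networks with two species.

There are also tests that apply in any rank. Injectivity criteria~\cite{CF,signs} can only preclude multistationarity. Degree theory gives an exact Jacobian test for dissipative networks without boundary steady states~\cite{CFMW}. Feinberg's deficiency one algorithm~\cite{Feinberg} and the criterion of Checa and Feliu~\cite{Checa} reduce the problem to linear inequalities under structural hypotheses. Theorem~\ref{thm:none} shows that exact tests of these kinds must carry some hypothesis.

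We borrow several ideas. The passage from two steady states to their log-ratio is standard~\cite{Feinberg,signs}. Sweeping a reaction diagram by parallel lines is a device from the study of persistence~\cite{CNP}. The case $r=d+2$ adapts the usual Gale-duality argument for systems supported on circuits~\cite{BD,BF}, and the perturbation in Lemma~\ref{lem:one} follows Feliu, Henriksson and Pascual-Escudero~\cite{FHP}. What makes rank two tractable is a further observation: as the log-ratio is scaled up, every relevant cross-ratio increases, so each relevant determinant changes sign at most once.

Section~\ref{sec:background} fixes notation. Sections~\ref{sec:rank2} and~\ref{sec:corank2} give the two criteria, and Section~\ref{sec:none} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:small} bounds the minimal networks, and Section~\ref{sec:discussion} lists open problems.

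\section{Background}\label{sec:background}

\subsection{Mass-action systems and steady states}

A \emph{network} $G$ with $s$ species consists of $r$ distinct reactions $y_j\to y_j'$, where $y_j\ne y_j'$ lie in $\Z^s_{\ge0}$. The \emph{reaction vectors} $\gamma_j=y_j'-y_j$ are the columns of a matrix $\Gamma$, and they span the \emph{stoichiometric subspace} $S$, of dimension $d$. The \emph{reactants} $y_j$ are the rows of a matrix $Y=(y_{ji})$. Rate constants $\kappa\in\R^r_{>0}$ define the system
\[
\dot x=f_\kappa(x):=\sum_{j=1}^r\kappa_jx^{y_j}\gamma_j ,
\]
which preserves each \emph{compatibility class} $(x+S)\cap\R^s_{>0}$.

All steady states in this paper are positive. Thus $x$ is a steady state when its \emph{flux} $v=(\kappa_jx^{y_j})_j$ lies in $\ker\Gamma$. Any positive vector is the flux at $x$ for exactly one $\kappa$. The network is \emph{consistent} if $\ker\Gamma$ contains a positive vector. For $v\in\R^r$ and $\xi\in\R^s$, put
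\[
J(v,\xi):=\Gamma\diag(v)\,Y\diag(\xi)\big|_S\colon S\to S,
\qquad \Delta(v,\xi):=\det J(v,\xi).
\]
If $v$ is the flux at $x$, then the Jacobian of $f_\kappa$ at $x$, restricted to $S$, is $J(v,1/x)$. A steady state is \emph{nondegenerate} if this map is invertible, and \emph{stable} if all its eigenvalues have negative real part. We call $G$ \emph{multistationary} if, for some $\kappa$, some compatibility class contains two steady states. If these can be chosen nondegenerate (respectively, stable), then $G$ is \emph{nondegenerately multistationary} (respectively, \emph{multistable}).

\begin{definition}\label{def:finite}
A property of networks has a \emph{finite criterion in size $(s,r,d)$} if there is a semialgebraic set $\Sigma\subseteq\R^{2sr}$ such that a network of that size has the property exactly when $(y_1,y_1',\dots,y_r,y_r')\in\Sigma$.
\end{definition}

By the Tarski--Seidenberg theorem~\cite{BPR}, such a criterion may use quantifiers over real variables. The definition of multistationarity is not itself of this form, because the stoichiometric coefficients occur in it as exponents.

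\subsection{Sweep directions}

A finite family of vectors is \emph{positively dependent} if it satisfies a linear relation whose coefficients are all positive. It is a \emph{positive circuit} if, in addition, no proper subfamily is linearly dependent. We use two standard facts. First, a family is positively dependent if and only if each member lies in a positive circuit. Second, if a subfamily is positively dependent and its linear span contains the whole family, then the whole family is positively dependent.

\begin{definition}
A \emph{sweep direction} is a nonzero vector $\mu\in\R^s$ that has the same sign pattern as some vector of $S$. The \emph{height} of reaction $j$ in this direction is $h_j:=\mu\cdot y_j$.
\end{definition}

Positive multiples of sweep directions are sweep directions. If $d=s$, every nonzero vector is one.

\begin{lemma}[cf.~\cite{Feinberg,signs}]\label{lem:sweep}
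A network is multistationary if and only if, for some sweep direction, the vectors $(\gamma_j,\,e^{h_j}\gamma_j)$, $j=1,\dots,r$, are positively dependent.
\end{lemma}

\begin{proof}
Let $x\neq x'$ be steady states in one class. Then $\mu=\log x'-\log x$ has the sign pattern of $x'-x\in S$. If $v$ is the flux at $x$, then $(v_je^{h_j})_j$ is the flux at $x'$, so $\sum_j v_j(\gamma_j,e^{h_j}\gamma_j)=0$.

Conversely, suppose that such a relation holds with $v>0$, and let $\delta\in S$ have the sign pattern of $\mu$. Put $x_i=\delta_i/(e^{\mu_i}-1)$ if $\delta_i\ne0$, and $x_i=1$ otherwise. Then $x'=x+\delta$ satisfies $x_i'=e^{\mu_i}x_i$. If $\kappa$ is chosen so that the flux at $x$ is $v$, then both $x$ and $x'$ are steady states.
\end{proof}

\subsection{Embedded networks}

A network is \emph{embedded} in $G$ if it arises from $G$ by deleting some reactions and some species; reactions that become trivial are discarded, and those that become equal are merged. A nondegenerately multistationary network is \emph{embedding-minimal} if no other network embedded in it has this property. The next lemma combines two published results: \cite[Theorem~1]{BBH} restores the deleted species, and \cite[Theorem~3.1]{JS13} restores the deleted reactions.

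\begin{lemma}\label{lem:lift}
Let $N$ be embedded in $G$ and have the same rank as $G$. If $N$ is nondegenerately multistationary, then so is $G$.
\end{lemma}

\section{Networks of rank at most two}\label{sec:rank2}

In this section $d\le2$, while $s$ and $r$ are arbitrary. We identify $S$ with a subspace of $\R^2$ and write $[ij]:=\det(\gamma_i,\gamma_j)$. None of the definitions below depends on the identification.

\subsection{Main result}

Fix a sweep direction. The picture shows the three kinds of pattern, with height increasing to the right and each reaction vector drawn in the plane $\R^2$.

\begin{center}
\begin{tikzpicture}[scale=.8]
\draw[gray] (-.4,0)--(2.4,0);
\foreach \x/\ang in {0/90,1/270,2/90}
  {\fill (\x,0) circle (.05); \draw[->,thick] (\x,0)-- ++(\ang:.7);}
\node at (1,-1.2) {flat pattern (zigzag)};
\draw[gray] (4.6,0)--(8.4,0);
\foreach \x/\ang in {5/150,6/280,7/80,8/210}
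  {\fill (\x,0) circle (.05); \draw[->,thick] (\x,0)-- ++(\ang:.7);}
\node at (6.5,-1.2) {fan};
\draw[gray] (10.1,0)--(16.2,0);
\foreach \x/\ang in {10.5/90,11.7/234,12.9/18,14.6/162,15.8/306}
  {\fill (\x,0) circle (.05); \draw[->,thick] (\x,0)-- ++(\ang:.7);}
\node at (13.1,-1.2) {bow tie};
\end{tikzpicture}
\end{center}

\begin{definition}\label{def:flat}
A set of at most four reactions is a \emph{flat pattern} if one of the following holds.
\begin{enumerate}[(i)]
\item The reactions have equal heights, and their reaction vectors are positively dependent.
\item The reactions have exactly three distinct heights, and their reaction vectors can be multiplied by positive numbers so that the sums $g_1,g_2,g_3$ at the lowest, middle and highest height satisfy $g_1=-g_2=g_3$. We call this a \emph{zigzag}.
\end{enumerate}
\end{definition}

For $a_1<a_2<a_3<a_4$, define the cross-ratio
\[
R(a):=\frac{(a_3-a_1)(a_4-a_2)}{(a_2-a_1)(a_4-a_3)} .
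\]

\begin{definition}\label{def:fan}
Four reactions with $h_1<h_2<h_3<h_4$ form a \emph{fan} if the vectors $(u_1,u_2,u_3,u_4)=(\gamma_1,-\gamma_2,\gamma_3,-\gamma_4)$ turn strictly monotonically through less than a half-turn. That is, the six numbers $\det(u_i,u_j)$, $i<j$, have the same nonzero sign. The fan is \emph{wide} if
\[
\frac{[13][24]}{[12][34]}>R(h).
\]
\end{definition}

For four reactions with $h_1\le h_2\le h_3\le h_4$, let $\varepsilon(1234)$ be given by the first of the following lines that applies:
\[
\varepsilon(1234):=
\begin{cases}
\sign([12][34]) & \text{if $h_2<h_3$ and $[12][34]\ne0$,}\\
-\sign([14][23]) & \text{if $h_1<h_2$ and $h_3<h_4$,}\\
0&\text{otherwise.}
\end{cases}
\]

\begin{definition}\label{def:bow}
Five reactions with $h_1\le\dots\le h_5$ form a \emph{bow tie} if
\[
\varepsilon(2345)=-\varepsilon(1345)=\varepsilon(1245)=-\varepsilon(1235)=\varepsilon(1234)\ne0 .
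\]
\end{definition}

When the five heights are distinct and no two reaction vectors are parallel, this says that $\gamma_1,\gamma_2,\gamma_3$ positively span the plane and so do $\gamma_3,\gamma_4,\gamma_5$. The name refers to these two triangles with a common vertex.

\begin{theorem}[Classification of multistationary networks of rank at most two]\label{thm:rank2}
A network of rank at most two is multistationary if and only if, for some sweep direction, at least one of the following holds:
\begin{enumerate}[(a)]
\item some four reactions form a wide fan;
\item some five reactions form a bow tie;
\item every reaction belongs to a flat pattern.
\end{enumerate}
\end{theorem}

We prove the theorem in Section~\ref{sec:rank2-proof}. In rank one every $[ij]$ vanishes, so only (c) can occur. For two reactions with opposite directions, (c) asks for a sweep direction orthogonal to $y_1-y_2$, which recovers~\cite[Theorem~5.1]{JS17}.

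\begin{example}
Wilhelm's bistable network~\cite{Wilhelm} is
\[
A\to0,\qquad B\to2A,\qquad 2A\to A+B,\qquad A+B\to B .
\]
For $\mu=(1,2)$ the heights are $1,2,2,3$. The sums of the reaction vectors at the three heights are $(-1,0)$, $(1,0)$ and $(-1,0)$, so the whole network is a zigzag.
\end{example}

\begin{example}
Consider the network
\[
3B\to A+3B,\quad A+3B\to4B,\quad 2A+3B\to3A,\quad 4A+3B\to3A+7B,\quad 4B\to3B .
\]
For $\mu=(1,0)$ the first four reactions have heights $0,1,2,4$, and the vectors $u_j$ are $(1,0)$, $(1,-1)$, $(1,-3)$, $(1,-4)$. They form a fan, which is wide because $9>3$. So the network is multistationary. The computation in the proof of Proposition~\ref{prop:family} shows that all its steady states are stable, so a search for a vanishing Jacobian determinant would not detect this.
\end{example}

\subsection{Proof of Theorem~\ref{thm:rank2}}\label{sec:rank2-proof}

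Fix a sweep direction $\mu$. For $\lambda>0$, put
\[
t_j:=e^{\lambda h_j},\qquad w_j(\lambda):=(\gamma_j,\,t_j\gamma_j)\in\R^4 .
\]
By Lemma~\ref{lem:sweep}, it suffices to show that $w_1(\lambda),\dots,w_r(\lambda)$ are positively dependent for some $\lambda>0$ if and only if one of (a)--(c) holds for $\mu$. We say that a set of reactions is positively dependent, or is a positive circuit, \emph{at $\lambda$} if its vectors $w_j(\lambda)$ have that property.

We need four formulas. First, Laplace expansion and the Pl\"ucker relation $[12][34]-[13][24]+[14][23]=0$ give
\begin{equation}\label{eq:det}
\det(w_1,w_2,w_3,w_4)=[12][34]\,(t_3-t_1)(t_4-t_2)-[13][24]\,(t_2-t_1)(t_4-t_3).
\end{equation}
Second, any five vectors in $\R^4$ satisfy
\begin{equation}\label{eq:cramer}
\sum_{k=1}^5(-1)^kD_kw_k=0,
\end{equation}
where $D_k$ is the determinant of the four vectors other than $w_k$. They form a positive circuit exactly when the coefficients in~\eqref{eq:cramer} have the same nonzero sign.

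Third, let $\tau_1<\dots<\tau_m$ and $g_1,\dots,g_m\in\R^2$, with $m\ge2$. Then
\begin{equation}\label{eq:lagrange}
\sum_kg_k=\sum_k\tau_kg_k=0
\quad\Longleftrightarrow\quad
g_k=\frac{P(\tau_k)}{\prod_{l\ne k}(\tau_k-\tau_l)}\ \text{ for all $k$, with }\deg P\le m-3 .
\end{equation}
Here $P$ is an $\R^2$-valued polynomial, which is zero if $m=2$. To see this, examine the two leading coefficients of $P(\tau)=\sum_kg_k\prod_{l\ne k}(\tau-\tau_l)$. The denominators in~\eqref{eq:lagrange} alternate in sign. The case $m=3$ therefore shows that zigzags are positively dependent at every $\lambda$. The same is clearly true of the other flat patterns.

Fourth, if $h_1<h_2<h_3<h_4$, then
\begin{equation}\label{eq:sinh}
R(t)=\frac{\sinh\big(\lambda(h_3-h_1)/2\big)}{\sinh\big(\lambda(h_2-h_1)/2\big)}\cdot
\frac{\sinh\big(\lambda(h_4-h_2)/2\big)}{\sinh\big(\lambda(h_4-h_3)/2\big)} .
\end{equation}
Since $x\coth x$ is strictly increasing on $(0,\infty)$, the quotient $\sinh(a\lambda)/\sinh(b\lambda)$ increases strictly from $a/b$ to $\infty$ whenever $a>b>0$. Hence \emph{$R(t)$ increases strictly from $R(h)$ to $\infty$ as $\lambda$ runs from $0$ to $\infty$.}

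\begin{lemma}\label{lem:four}
Let $C$ be a positive circuit at some $\lambda$, with at most four reactions. Then $C$ is a flat pattern or a wide fan.
\end{lemma}

\begin{proof}
Write $\sum_{j\in C}v_jw_j=0$ with $v_j>0$. Let $\tau_1<\dots<\tau_m$ be the distinct values of $t_j$ on $C$, and let $g_k$ be the sum of the vectors $v_j\gamma_j$ with $t_j=\tau_k$. If $m=1$, then $C$ is flat. Otherwise no $g_k$ vanishes, because $C$ has no dependent proper subset, and so~\eqref{eq:lagrange} gives $m\ge3$. If $m=3$, then $P$ is constant and $C$ is a zigzag.

Let $m=4$, so that there is one reaction at each height, and write $P(\tau)=p+\tau q$. If $p$ and $q$ were linearly dependent, the four $\gamma_j$ would be parallel and the $w_j$ would span at most a plane. This is impossible for a circuit with four members. By~\eqref{eq:lagrange}, each $u_j$ is a negative multiple of $p+t_jq$. So $\det(u_i,u_j)$ has the sign of $\det(p,q)\neq0$ for all $i<j$, and $C$ is a fan. Finally, \eqref{eq:det} vanishes, so $[13][24]/([12][34])=R(t)>R(h)$.
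\end{proof}

\begin{lemma}\label{lem:fan}
A wide fan is a positive circuit at some $\lambda^*>0$, and its determinant~\eqref{eq:det} changes sign at $\lambda^*$.
\end{lemma}

\begin{proof}
The determinant equals
\[
[12][34]\,(t_2-t_1)(t_4-t_3)\left(R(t)-\frac{[13][24]}{[12][34]}\right).
\]
By the monotonicity of $R(t)$, it vanishes at a unique $\lambda^*>0$ and changes sign there. Let $\sum_{j=1}^4 v_jw_j(\lambda^*)=0$ be any nontrivial relation. By~\eqref{eq:lagrange}, we have $v_ju_j=-c_j(p+t_jq)$ with $c_j>0$ and $(p,q)\ne0$. If $p$ and $q$ were dependent, at least three of the $u_j$ would be parallel, which is not the case in a fan. Hence the numbers $v_iv_j\det(u_i,u_j)$, $i<j$, all have the sign of $\det(p,q)\ne0$. The six products $v_iv_j$ thus have the same nonzero sign, and this sign must be positive. So in every nontrivial relation all four coefficients have the same nonzero sign, as required.
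\end{proof}

\begin{lemma}\label{lem:bow}
Five reactions form a bow tie if and only if they are a positive circuit at all sufficiently large $\lambda$.
\end{lemma}

\begin{proof}
By~\eqref{eq:cramer}, it suffices to check that~\eqref{eq:det} has sign $\varepsilon(1234)$ for large $\lambda$ whenever $h_1\le h_2\le h_3\le h_4$. If $h_2<h_3$ and $[12][34]\ne0$, then the first term of~\eqref{eq:det} is asymptotic to $[12][34]\,t_3t_4$, and the second is $O(t_2t_4)$. If instead $h_2=h_3$ or $[12][34]=0$, then the Pl\"ucker relation turns~\eqref{eq:det} into $-[14][23]\,(t_2-t_1)(t_4-t_3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank2}]
If (c) holds, then adding the relations of the flat patterns shows that $G$ is positively dependent at every $\lambda$. If (b) holds, then for large $\lambda$ the bow tie is a positive circuit that spans $\R^4$, so again $G$ is positively dependent.

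Suppose that reactions $1,\dots,4$ form a wide fan. At $\lambda^*$ they are a positive circuit spanning a hyperplane. If this hyperplane contains every $w_j(\lambda^*)$, then $G$ is positively dependent at $\lambda^*$. Otherwise, let $w_5(\lambda^*)$ lie outside it. At $\lambda^*$ the five vectors have rank four, so~\eqref{eq:cramer} is a nonzero multiple of the relation of the fan. Its first four coefficients therefore have the same nonzero sign for all $\lambda$ near $\lambda^*$. Its fifth coefficient changes sign at $\lambda^*$, by Lemma~\ref{lem:fan}. So on one side of $\lambda^*$ the five reactions are a positive circuit that spans $\R^4$, and $G$ is positively dependent there.

Conversely, let $G$ be positively dependent at $\lambda_0$, and suppose that (a) and (c) fail. Take a reaction that belongs to no flat pattern. It lies in a positive circuit $C$ at $\lambda_0$, and $C$ has five reactions by Lemma~\ref{lem:four}. We claim that $C$ is a positive circuit at every $\lambda\ge\lambda_0$. By~\eqref{eq:cramer} this is an open condition on $\lambda$, so otherwise there is a first $\lambda_1>\lambda_0$ at which it fails. A limit of normalized positive relations is a nonzero, nonnegative relation at $\lambda_1$. Hence some proper subset $C'\subset C$ is a positive circuit at $\lambda_1$. Since (a) fails, $C'$ is flat by Lemma~\ref{lem:four}. But then $C'$ is dependent at $\lambda_0$ too, although $C$ is a circuit there. This proves the claim, and $C$ is a bow tie by Lemma~\ref{lem:bow}.
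\end{proof}

\section{Networks with at most $d+2$ reactions}\label{sec:corank2}

Now $d$ and $s$ are arbitrary. An inconsistent network has no steady states, and this covers the case $r=d$. If $G$ is consistent and $r=d+2$, then $\ker\Gamma\cap\R^r_{\ge0}$ is a two-dimensional pointed cone, with generators $\alpha$ and $\beta$, say. The positive vectors in $\ker\Gamma$ are then the positive multiples of $v(\theta):=\alpha+\theta\beta$, $\theta>0$.

\begin{theorem}[Classification of multistationary networks with at most $d+2$ reactions]\label{thm:corank2}
Let $G$ be a consistent network of rank $d$ with $r$ reactions.
\begin{enumerate}
\item If $r=d+1$, then $G$ is multistationary if and only if all reactions have the same height for some sweep direction.
\item If $r=d+2$, then $G$ is multistationary if and only if, for some $\xi\in\R^s_{>0}$, the polynomial $\theta\mapsto\Delta(v(\theta),\xi)$ is identically zero or changes sign on $(0,\infty)$.
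\end{enumerate}
\end{theorem}

\begin{proof}
Part~1 is immediate from Lemma~\ref{lem:sweep}, because $\ker\Gamma$ is a line.

For part~2, let the columns of $B$ be a basis of $S$. The sweep directions are the vectors $\diag(\xi)Bz$ with $\xi\in\R^s_{>0}$ and $z\in\R^d\setminus\{0\}$. Fix $\xi$, put $H:=Y\diag(\xi)B$, and let $\mathbf 1\in\R^r$ be the vector of ones. By Lemma~\ref{lem:sweep}, $G$ is multistationary if and only if, for some $\xi$, the equation
\begin{equation}\label{eq:secant}
Hz+c\mathbf 1=\log v(\theta')-\log v(\theta)
\end{equation}
has a solution with $z\ne0$, $c\in\R$ and $\theta,\theta'>0$.

We claim that this happens exactly when $\varphi(\theta):=\det\big(H,\mathbf 1,\log v(\theta)\big)$ is not injective on $(0,\infty)$. If the columns of $(H,\mathbf 1)$ are dependent, then $\varphi\equiv0$, and~\eqref{eq:secant} has a solution with $\theta=\theta'$ and $z\ne0$. If they are independent, then~\eqref{eq:secant} can be solved for $(z,c)$ exactly when $\varphi(\theta)=\varphi(\theta')$. In that case $z\ne0$ if and only if $v(\theta)$ and $v(\theta')$ are not proportional, that is, if and only if $\theta\ne\theta'$. This proves the claim.

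The analytic function $\varphi$ fails to be injective exactly when $\varphi'$ is identically zero or changes sign. Writing $v=v(\theta)$, we have
\[
v_1\cdots v_r\;\varphi'(\theta)=\det\big(\diag(v)H,\,v,\,\beta\big)=\det\big(\diag(v)H,\,\alpha,\,\beta\big).
\]
As $\alpha,\beta$ is a basis of $\ker\Gamma$, the last expression is a nonzero constant times the determinant, in the basis $B$, of the $d$ columns of $\Gamma\diag(v)H$. That determinant is $\Delta(v,\xi)$.
\end{proof}

\begin{corollary}\label{cor:finite}
Multistationarity has a finite criterion in every size with $d\le2$ or $r\le d+2$. This includes all sizes with $s\le 2$ or $r\le5$.
\end{corollary}

\begin{proof}
In a fixed size, the conditions in Theorems~\ref{thm:rank2} and~\ref{thm:corank2} are built from polynomial inequalities in the stoichiometric coefficients and finitely many quantified real variables.
\end{proof}

\begin{remark}\label{rmk:nondeg}
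Suppose that $G$ has a nondegenerate steady state for some $\kappa$, and that no compatibility class ever contains infinitely many steady states. For such networks, multistationarity implies nondegenerate multistationarity~\cite[Theorem~C]{FHP}, so our two criteria decide both properties.
\end{remark}

\section{Networks of all other sizes}\label{sec:none}

\subsection{Main result}

Together with Corollary~\ref{cor:finite}, the following result proves Theorem~\ref{thm:main}.

\begin{theorem}[Nonexistence of finite criteria]\label{thm:none}
Let $s\ge d\ge3$ and $r\ge d+3$. Then none of multistationarity, nondegenerate multistationarity and multistability has a finite criterion in size $(s,r,d)$.
\end{theorem}

The proof rests on one family of size $(3,6,3)$. Let $M$ stand for the complex $3B+C$. For integers $n\ge4$ and $k\ge1$, let $G_{n,k}$ be the network
\begin{align*}
M&\xrightarrow{\kappa_0}A+M, & 2A+M&\xrightarrow{\kappa_2}3A, & B+M&\xrightarrow{\kappa_4}M,\\
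A+M&\xrightarrow{\kappa_1}B+M, & nA+M&\xrightarrow{\kappa_3}(n-1)A+4B+kC+M, & C+M&\xrightarrow{\kappa_5}M .
\end{align*}

\begin{proposition}\label{prop:family}
The network $G_{n,k}$ is multistable if $k\ge8^n$, and it is not multistationary if $k\le2^{n-3}$.
\end{proposition}

The idea is that the balance of $B$ keeps two steady states a definite distance apart, while the balance of $C$ keeps them close together unless $k$ is very large.

\subsection{Proofs of Proposition~\ref{prop:family} and Theorem~\ref{thm:none}}

\begin{proof}[Proof of Proposition~\ref{prop:family}]
Write $x=x_A$ and $(p_0,p_1,p_2,p_3)=(\kappa_0,\kappa_1x,\kappa_2x^2,\kappa_3x^n)$. Up to the common positive factor $x_B^3x_C$, the vector field is
\[
\big(\,p_0-p_1+p_2-p_3,\quad p_1-3p_2+4p_3-\kappa_4x_B,\quad kp_3-p_2-\kappa_5x_C\,\big).
\]
So the steady states correspond bijectively to the positive roots of $F(x):=p_0-p_1+p_2-p_3$ at which
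\begin{equation}\label{eq:window}
p_1+4p_3>3p_2\qquad\text{and}\qquad kp_3>p_2 .
\end{equation}
At such a root, $xF'(x)=-p_1+2p_2-np_3<-p_2<0$. The Jacobian there is triangular with negative diagonal, so every steady state is stable.

Suppose that $x$ and $\tau x$ are two such roots, with $\tau>1$. Let $a=p_1/p_2$ and $b=p_3/p_2$, evaluated at $x$. Dividing $F(\tau x)-F(x)=0$ by $(\tau-1)p_2$ gives
\[
\tau+1=a+b\,(1+\tau+\dots+\tau^{n-1}).
\]
By~\eqref{eq:window}, $\tau+1\ge a+4b>3$, so $\tau>2$. Also $b>1/k$, so $2\tau>\tau+1>\tau^{n-1}/k$. Hence $k>\tau^{n-2}/2>2^{n-3}$.

Now let $k\ge8^n$. Put $b=42/(8^n-1)$ and $(\kappa_0,\kappa_1,\kappa_2,\kappa_3)=(2+b,3,1,b)$. Then $(p_1,p_2,p_3)$ equals $(3,1,b)$ at $x=1$ and $(24,64,42+b)$ at $x=8$. At both points $F$ vanishes and~\eqref{eq:window} holds. So there are two stable steady states.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:none}]
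We enlarge $G_{n,k}$ to size $(s,r,d)$ in three steps.
\begin{enumerate}
\item Add $d-3$ new species $W_i$ to the product of the reaction $M\to A+M$, and add the reactions $W_i+M\to M$. Each new concentration is determined uniquely at steady state, and the Jacobian stays triangular with negative diagonal.
\item Let $\gamma$ be the vector of the reaction modified in step~1. Add $r-d-3$ reactions with reactant $M$ and reaction vectors $2\gamma,3\gamma,\dots$. This leaves the family of vector fields unchanged.
\item Add $s-d$ new species to both sides of every reaction. On each compatibility class, this multiplies the vector field by a positive constant.
\end{enumerate}
Proposition~\ref{prop:family} therefore holds for the enlarged networks, whose stoichiometric coefficients are affine functions of $(n,k)$.

A finite criterion for any of the three properties would thus give a semialgebraic set $T\subseteq\R^2$ that contains $(n,8^n)$ but not $(n,2^{n-3})$, for every integer $n\ge4$. The set $T$ is defined by the signs of finitely many nonzero polynomials in $(n,k)$. By Cauchy's bound on roots, there is a constant $K$ such that, for large $n$, none of them vanishes at any $k>n^K$. For large $n$, membership of $(n,k)$ in $T$ is then constant on the interval $k>n^K$. This interval eventually contains both $2^{n-3}$ and $8^n$, which is a contradiction.
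\end{proof}

\section{Minimal networks of arbitrary rank}\label{sec:small}

Although finite criteria stop at rank two, the reduction to small networks works in every rank.

\subsection{Main results}

\begin{theorem}[Reduction to small networks]\label{thm:small}
A network of rank $d$ is nondegenerately multistationary if and only if it has a nondegenerately multistationary embedded network of rank $d$ with at most $3d$ reactions and fewer than $8d$ species.
\end{theorem}

For one species, the $3d=3$ reactions are the alternating subnetwork of~\cite[Theorem~3.6]{JS17}. The proof is in Section~\ref{sec:small-proof}.

\begin{corollary}\label{cor:atoms}
An embedding-minimal multistationary network of rank $d$ has at most $3d$ reactions and fewer than $8d$ species. For every $d\ge1$, there is one with exactly $3d$ reactions.
\end{corollary}

\begin{corollary}\label{cor:algorithm}
For fixed $d$, nondegenerate multistationarity of networks of rank $d$ can be decided in time polynomial in $s$, $r$ and the largest stoichiometric coefficient $L$.
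\end{corollary}

\begin{proof}
There are at most $(r+1)^{3d}(s+1)^{8d}$ embedded networks to test. Each test is an existential sentence over the reals in which the numbers of variables and of polynomials are bounded in terms of $d$, and the degrees are $O(d^2L)$. With a bounded number of variables, such sentences are decidable in time polynomial in the degrees and in the bit size of the coefficients~\cite[Chapter~13]{BPR}.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:small} and Corollary~\ref{cor:atoms}}\label{sec:small-proof}

We begin with two lemmas.

\begin{lemma}[cf.~\cite{FHP}]\label{lem:one}
Suppose that, for some $\kappa$, a compatibility class of $G$ contains two steady states $x\neq x'$, and that $x$ is nondegenerate. Then $G$ is nondegenerately multistationary.
\end{lemma}

\begin{proof}
Since $x$ is nondegenerate, the polynomial $\Delta$ is not identically zero on $\ker\Gamma\times\R^s$. Let $v'$ be the flux at $x'$. Arbitrarily near $(v',x')$, there is then a pair $(\tilde v,\tilde x)$ with $\tilde v\in\ker\Gamma$ and $\Delta(\tilde v,1/\tilde x)\ne0$. The point $\tilde x$ is a nondegenerate steady state for the rate constants $\tilde\kappa_j=\tilde v_j/\tilde x^{y_j}$, which are close to $\kappa$. By the implicit function theorem, the class of $\tilde x$ contains a second nondegenerate steady state, near $x$.
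\end{proof}

\begin{lemma}\label{lem:cube}
Let $E(z)=\sum_{a\in\mathcal A}c_ae^{a\cdot z}$, where $\mathcal A\subset\R^q$ is finite and nonempty and every $c_a$ is nonzero. If $E$ vanishes on all $q$ coordinate hyperplanes, then $|\mathcal A|\ge2^q$.
\end{lemma}

\begin{proof}
Distinct exponentials are linearly independent. So for each $a\in\mathcal A$ and each $i$, some other element of $\mathcal A$ differs from $a$ in the $i$-th coordinate only. Any nonempty finite set with this property has at least $2^q$ elements, by induction on $q$: the last coordinate splits it into at least two nonempty slices, and each slice has the same property in $\R^{q-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
One direction is Lemma~\ref{lem:lift}. For the other, choose a nondegenerately multistationary embedded network $N$ of rank $d$ for which the number of species plus the number of reactions is least. From now on $s$, $r$, $S$ and $\Delta$ refer to $N$. Fix rate constants and two nondegenerate steady states $x\ne x'$ in one class.

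\smallskip
\noindent\emph{Step 1: $r\le3d$.} Consider the pointed polyhedral cone
\[
K:=\{\kappa\in\R^r_{\ge0}\ :\ f_\kappa(x)=f_\kappa(x')=0\}.
\]
It contains a positive vector, and $f_\kappa$ takes values in $S$, so $\dim K\ge r-2d$. The function $P(\kappa):=\det\big(df_\kappa(x)|_S\big)$ is a polynomial of degree $d$ that does not vanish identically on $K$.

Suppose that $P(\kappa)\ne0$ for some $\kappa\in K$ with a zero coordinate. Then the reactions with $\kappa_j>0$ span $S$. They form a smaller network of rank $d$, for which $x$ and $x'$ are steady states in one class and $x$ is nondegenerate. By Lemma~\ref{lem:one}, this contradicts the choice of $N$.

So $P$ vanishes on every facet of $K$. A pointed cone has at least as many facets as its dimension, and each facet contributes a different linear factor to the restriction of $P$ to the span of $K$. Hence $r-2d\le\dim K\le d$.

\smallskip
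\noindent\emph{Step 2: deleting species.} Let $v$ be the flux at $x$. Put $\delta=x'-x$, $\sigma_i=\sign\delta_i$ and $h_j=y_j\cdot(\log x'-\log x)$. For $m\in\R^s$, define
\[
\xi_i(m):=
\begin{cases}
(e^{\sigma_im_i}-1)/\delta_i&\text{if }\delta_i\ne0,\\
e^{m_i}-1&\text{if }\delta_i=0,
\end{cases}
\qquad\qquad E(m):=\Delta\big(v,\xi(m)\big).
\]
Note that $\xi_i(m)$ has the sign of $m_i$. Consider the polyhedron
\[
Q:=\Big\{m\in\R^s_{\ge0}\ :\ \sum_i\sigma_im_i\,(y_{ji}-y_{1i})=h_j-h_1\ \text{ for }j=2,\dots,r\Big\}.
\]
There is a positive vector $m^0$ with $\xi(m^0)=1/x$, and it satisfies $\sigma_im_i^0=\log(x_i'/x_i)$. Therefore $m^0\in Q$, $E(m^0)\ne0$, and $q:=\dim Q\ge s-r+1$.

We claim that $E(m)=0$ whenever $m\in Q$ has a zero coordinate. Suppose not. Let $I$ be the support of $m$, and let $\pi\colon S\to\R^I$ be the projection. The invertible map $J(v,\xi(m))$ factors through $\pi$, so $\pi$ is injective. Deleting the species outside $I$ thus gives a smaller network $N'$ of rank $d$. For $i\in I$, put
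\[
\hat x_i:=1/\xi_i(m),\qquad \hat x_i':=\hat x_i+\delta_i=e^{\sigma_im_i}\hat x_i .
\]
These two points lie in one class of $N'$, and they differ because $\pi\delta\ne0$. Choose rate constants so that the flux at $\hat x$ is $v$; if reactions merge, add their rate constants. Since $m\in Q$, the flux at $\hat x'$ is proportional to $(v_je^{h_j})_j$, which is the flux of $N$ at $x'$. So both points are steady states of $N'$. The Jacobian at $\hat x$, restricted to $\pi S$, is $\pi J(v,\xi(m))\pi^{-1}$, which is invertible. By Lemma~\ref{lem:one}, this again contradicts the choice of $N$.

\smallskip
\noindent\emph{Step 3: $s<8d$.} By Step~2, $E$ vanishes on every facet of $Q$. Being analytic, it vanishes on the affine hull of every facet. The polyhedron $Q$ contains no line, so it has a vertex. We can therefore choose affine coordinates on its affine hull in which $q$ of the facets span the coordinate hyperplanes.

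Next, $J(v,\xi)=\sum_i\xi_iJ_i$ with each $J_i$ of rank at most one. So $\Delta(v,\xi)$ is a linear combination of products of $d$ distinct variables $\xi_i$. Each $\xi_i(m)$ is an affine function of a single exponential, so $E$ is an exponential sum with at most $\sum_{l\le d}\binom sl\le(es/d)^d$ terms. Lemma~\ref{lem:cube} and Step~1 now give
\[
2^{s-3d}<2^{q}\le(es/d)^d .
\]
Thus $\rho=s/d$ satisfies $2^{\rho-3}<e\rho$, which forces $\rho<8$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:atoms}]
The bounds follow from Theorem~\ref{thm:small}. For sharpness, take species $X_1,\dots,X_d$, with indices modulo $d$, and the $3d$ reactions
\[
X_i+X_{i+1}\rightleftarrows 2X_i+X_{i+1},\qquad X_i\to0 .
\]
The steady-state equations are $a_i-b_ix_i-c_i/x_{i+1}=0$, where $a_i,b_i,c_i$ are the rate constants. For $(a_i,b_i,c_i)=(3,1,2)$, both $(1,\dots,1)$ and $(2,\dots,2)$ are solutions. The Jacobian at the first is $2\Pi-\mathrm{Id}$ for a permutation matrix $\Pi$, so it is invertible. By Lemma~\ref{lem:one}, the network is nondegenerately multistationary.

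Now pass to any other embedded network. The equations of the deleted species disappear, their concentrations are replaced by $1$, and the constants of the deleted reactions become $0$. On a compatibility class, each remaining equation is contradictory, is vacuous, fixes one variable, or \emph{links} two consecutive variables by expressing $x_i$ as a continuous, strictly increasing function of $x_{i+1}$. (If $a_i=b_i=c_i=0$, then the class fixes $x_i$.) At least one of the $d$ links is missing, so the links form disjoint paths. On each path, the positive solutions are parametrized by an interval, which may be a point or empty. Hence the set of steady states in each class is connected, and it cannot contain two isolated points.
\end{proof}

\section{Discussion}\label{sec:discussion}

Theorem~\ref{thm:main} marks the limit of classifying all networks of a given size by inequalities on the reaction diagram. It is symmetric in the rank $d$ and the dimension $r-d$ of $\ker\Gamma$: a finite criterion exists exactly when one of the two is at most~$2$. The obstruction in larger sizes involves unbounded stoichiometric coefficients. If the coefficients are bounded, as for bimolecular networks, then each size contains only finitely many networks, and Corollary~\ref{cor:atoms} tells us which sizes an enumeration of minimal networks must visit.

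The negative half of our answer covers nondegenerate multistationarity and multistability. The positive half covers the former only under the hypotheses of Remark~\ref{rmk:nondeg}, and it does not cover the latter.

\begin{question}
In which sizes with $d\le2$ or $r\le d+2$ is there a finite criterion for nondegenerate multistationarity? For multistability?
\end{question}

We also do not expect the bound on species in Theorem~\ref{thm:small} to be sharp. In rank one there are embedding-minimal networks with three species~\cite{JS17}, which suggests the following.

\begin{question}
Does every embedding-minimal multistationary network of rank $d$ have at most $3d$ species?
\end{question}

\end{document}
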